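\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xm}{\X_{mod}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}
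\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Homotopy types of coarse moduli spaces]
{The homotopy type of the coarse moduli space of a quotient stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homotopy type of a quotient stack determines that of
its coarse moduli space, in the following sense. If compact Lie groups
$G$ and $G'$ act on finite equivariant CW complexes $M$ and $M'$ with
homotopy equivalent Borel constructions, and $M/G$ is connected with
finite fundamental group, then $M/G$ and $M'/G'$ are homotopy
equivalent. We also extend the fundamental group formulas of Armstrong
and Noohi to higher homotopy groups. Examples show that the first
result fails for general proper Lie groupoids, that it fails for
general fundamental groups, and that the equivalence cannot be made
natural.
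\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{S:Introduction}

This paper is about recovering the coarse moduli space $\Xm$ of a
topological stack $\X$ from the homotopy type of $\X$. For the
fundamental group this was done by Noohi \cite{Noohi}, following
Armstrong \cite{Armstrong}: $\pi_1(\Xm)$ is the quotient of $\pi_1(\X)$
by the loops that come from inertia groups. Our main result (Theorem
\ref{T:main}) concerns the entire homotopy type. In classical terms it
is the implication
\[
   EG\times_G M\simeq EG'\times_{G'}M'
   \quad\Longrightarrow\quad M/G\simeq M'/G'.
\]
Here $G$ and $G'$ are compact Lie groups, and $M$ and $M'$ are finite
equivariant CW complexes, for instance compact manifolds with smooth
actions. The two groups may differ, no map between $M$ and $M'$ is
given, and nothing is assumed about stabilizers or fixed point sets.

One hypothesis is needed: $\pi_1(M/G)$ should be finite or, more
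generally, the higher homotopy groups of both orbit spaces should be
finitely generated. Without it the implication is false, already for
circle actions (Example \ref{E:infinite}). It is also false for proper
Lie groupoids which are not global quotients, even when the coarse
moduli spaces are closed simply connected manifolds (Example
\ref{E:gerbe}). The equivalence of orbit spaces can be chosen to be
compatible with the given equivalence on any finite subcomplex of the
Borel construction, but in general not on all of it (Example
\ref{E:unnatural}).

The starting point is a higher form of Noohi's formula, valid for all
proper Lie groupoids and many other stacks (Theorem \ref{T:null}).
Instead of killing the inertial loops, one kills all maps into $\X$
from the spaces $B\bbZ/p$ and their suspensions. This requires no
knowledge of the inertia groups. When these groups are finite, the
result is $\Xm$; for classifying spaces of discrete groups this is a
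theorem of Flores \cite{Flores}. In general the result differs from
$\Xm$ by a rational space. That is enough to compute the groups
$\pi_n(\Xm)$ when they are finitely generated (Corollary
\ref{C:groups}), and to conclude that the two orbit spaces above have
the same completions.

The main difficulty is to remove the completion. Finite complexes with
the same completions need not be equivalent, and the rational
cohomology of $M/G$ need not inject into that of the Borel
construction. In fact the equivalence of completed orbit spaces can
have irrational matrix entries on cohomology. We show that these occur
only above the diagonal. To do so, we build a rational model of $M/G$
out of the fixed stacks of tori. The Sullivan conjecture recovers these
stacks one prime at a time, and a uniqueness argument shows that the
resulting isomorphisms on their cohomology are rational and independent
of the prime. The remaining unipotent error is then removed by
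approximation along a Postnikov tower.

\vspace{0.1in}

\noindent{\bf Organization of the paper.} The homotopy theory that we
quote is collected in \S\ref{S:Homotopy}. In \S\ref{S:Groups} we compute
the homotopy groups of the coarse moduli space. Isomorphisms that are
integral up to a unipotent error are introduced in
\S\ref{S:Comparisons}, and in \S\ref{S:Approximation} we show how they
give rise to homotopy equivalences; these two sections do not involve
stacks. Fixed stacks of tori are the subject of \S\ref{S:Tori}. The
main theorem and its applications are in \S\ref{S:Main}, and the
counterexamples are in \S\ref{S:Examples}. In \S\ref{S:Earlier} we
discuss earlier work.

\section{Some homotopy theory}\label{S:Homotopy}

Spaces are compactly generated, and are replaced by singular complexes
or CW approximations when necessary. An \emph{equivalence} is a weak
homotopy equivalence, and $\Map$ is the derived mapping space. We write
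$M_{hG}$ for the Borel construction.

\subsection{Null spaces}\label{SS:null}

A space $T$ is {\bf $A$-null} if $T\to\Map(A,T)$ is an equivalence. If
$T$ is null with respect to the fibres of a fibration $E\to E'$, then
$\Map(E',T)\simeq\Map(E,T)$ (Zabrodsky's lemma). We call $T$ {\bf null}
if it is $B\bbZ/p$-null for all primes $p$. Covering spaces of null
spaces are null.

Every connected space $Y$ has a {\bf nullification} $Y\to PY$
\cite{Farjoun}. The space $PY$ is null, and is obtained from $Y$ by a
transfinite sequence of attachments of cones on the spaces
$\Sigma^kB\bbZ/p$, for all $k\geq0$ and all $p$. For null $T$ we have
$\Map(PY,T)\simeq\Map(Y,T)$.

\subsection{Completions}\label{SS:completions}

Fix a prime $p$, and write $Y\pc$ for the Bousfield--Kan completion. We
recall some facts from \cite[Chapters I--III]{BK}. Completion preserves
fibre sequences of connected spaces with simply connected base. If $Y$
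is simply connected, then $Y\to Y\pc$ is localization with respect to
mod $p$ homology.

For general $Y$ this last statement is false, and we use towers
instead. A connected space is {\bf $p$-finite} if its homotopy groups
are finite $p$-groups, almost all trivial. Let $R_sY$ be the $s$-th
Postnikov section of the $s$-th stage of the Bousfield--Kan tower. The
functors $R_s$ take mod $p$ homology equivalences to equivalences. If
$Y$ is connected and its mod $p$ homology is finite in each degree,
then the spaces $R_sY$ are $p$-finite, and
\[
  \holim_s R_sY\simeq Y\pc,\qquad
  \colim_s H^*(R_sY;\bbF_p)\cong H^*(Y;\bbF_p).
\]

\begin{lem}\label{L:towers}
A map of towers of $p$-finite spaces which is an equivalence on
homotopy limits is an isomorphism on $\colim_sH^*(-;\bbF_p)$.
\end{lem}

\begin{proof}
The homotopy groups of the limits are the inverse limits of the
homotopy groups. A map of towers of finite groups which is bijective on
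limits is a pro-isomorphism. A pro-isomorphism on homotopy groups
induces one on homology \cite[III.3]{BK}.
\end{proof}

We also need a fibrewise version. Let $Q$ be a finite quotient of
$\pi_1Y$, and suppose that the corresponding cover $\tilde Y$ has finite
mod $p$ homology in each degree. Put $R^Q_sY=(R_s\tilde Y)_{hQ}$. The
map $Y\to R_s^QY$ is natural for maps over $BQ$. Call a
$\pi_1Y$-module $J$ {\bf allowed} if it is a finite $p$-group and the
action on $J/pJ$ factors through $Q$. Such a module is filtered by
$\bbF_pQ$-modules, and $\pi_1\tilde Y$ acts on it through a finite
$p$-group. It therefore defines a local system on $R^Q_sY$ for large
$s$, and $\colim_sH^*(R^Q_sY;J)\cong H^*(Y;J)$.

\subsection{Review of the Sullivan conjecture}\label{SS:Sullivan}

\begin{thm}\label{T:quoted}
Let $p$ be a prime.
\begin{itemize}
\item[$\mathbf{i.}$] {\rm(Miller \cite[Theorems A and 1.5]{Miller}.)}
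Finite dimensional CW complexes are null. If $Y$ is simply connected,
then $Y$ is $B\bbZ/p$-null if and only if $Y\pc$ is.
\item[$\mathbf{ii.}$] {\rm(Carlsson \cite{Carlsson}, Lannes
\cite{Lannes}.)} If $K$ is a finite $p$-group and $M$ is a finite
$K$-CW complex, then $(M^K)\pc\to(M\pc)^{hK}$ is an equivalence.
\item[$\mathbf{iii.}$] {\rm(Dwyer--Zabrodsky \cite{DwZ}, Notbohm
\cite{Notbohm}; see also \cite[\S3]{JMO}.)} Let $S$ be a torus and
$G=U(n)$. Every map $BS\to BG$ is homotopic to $B\rho$ for a
homomorphism $\rho$. If $C$ is the centralizer of $\rho$, then
$BC\pc\to\Map(BS,BG\pc)$ is an equivalence onto the component of
$B\rho$.
\end{itemize}
\end{thm}

The following lemma and its proof are due to Dwyer \cite{Dwyer}.

\begin{lem}\label{L:Dwyer}
If $T$ is $B\bbZ/p$-null and local with respect to mod $p$ homology,
then $T$ is $BK$-null for every compact Lie group $K$.
\end{lem}

\begin{proof}
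The class of groups $K$ for which this holds is closed under extensions,
by Zabrodsky's lemma. It contains $\bbZ/p$ and the finite groups of order
prime to $p$. It contains the circle, since $B\bbZ/p^\infty\to BS^1$ is a
mod $p$ equivalence. So it contains all abelian $K$.

We now induct on the dimension and the number of components. Using
extensions, we reduce to the case where $K$ is finite or connected, has
trivial centre, and has an element of order $p$. By \cite{JM} there is a
mod $p$ equivalence $\hocolim_{\mathsf A}BC_K(E)\to BK$, indexed by the
nontrivial elementary abelian $p$-subgroups $E$, and the nerve of
$\mathsf A$ is mod $p$ acyclic. The centralizers are proper subgroups, so
$\Map(BK,T)\simeq\Map(B\mathsf A,T)\simeq T$.
\end{proof}

\section{Homotopy groups of the coarse moduli space}\label{S:Groups}

The homotopy type of a topological stack $\X$ is that of its classifying
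space $B\X\to\X$ \cite{Noohi2}. The preimage of an open substack is a
classifying space for that substack, and $B[V/K]\simeq V_{hK}$. We write
$q\colon B\X\to\Xm$ for the map to the coarse moduli space.

\begin{defn}\label{D:admissible}
A connected topological stack $\X$ is {\bf admissible} if $\Xm$ is
equivalent to a finite dimensional CW complex and $\X$ is covered by open
substacks $[V/K]$, where $K$ is a compact Lie group and $V$ is a
metrizable $K$-equivariant absolute neighbourhood retract ($K$-ANR).
\end{defn}

Connected quotient stacks of finite $G$-CW complexes, $G$ compact Lie,
are admissible. So are those of second countable proper Lie groupoids,
which are locally linear and have triangulable orbit spaces \cite{PPT}.

For a $K$-ANR $V$, both $V$ and $V/K$ are ANRs \cite{Antonyan}. So an
admissible stack satisfies the hypotheses of Noohi's theorem
\cite[Proposition 6.3 and Theorem 8.3]{Noohi}. That theorem says that
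$q_*\colon\pi_1(B\X)\to\pi_1(\Xm)$ is onto, and that its kernel is
normally generated by the images of the groups $\pi_1(BI_x)$, where $I_x$
runs over the inertia groups.

\begin{lem}\label{L:descent}
Let $\X$ be admissible, and let $T$ be $BK$-null for every closed subgroup
$K$ of an inertia group of $\X$. Then $\Map(\Xm,T)\to\Map(B\X,T)$ is an
equivalence.
\end{lem}

\begin{proof}
For the quotient stack of an equivariant CW complex with such stabilizers,
this follows by induction on cells. A $K$-ANR is equivariantly homotopy
equivalent to a $K$-CW complex \cite{Murayama}, whose stabilizers are then
contained in those of the given space. Invariant open subsets of $K$-ANRs
are $K$-ANRs. So the claim holds over all finite intersections in an open
cover of $\Xm$. Finally, a space is the homotopy colimit of the finite
intersections in any open cover \cite{DI}.
\end{proof}

\begin{thm}\label{T:null}
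Let $\X$ be admissible and put $W=P(B\X)$. Then $q$ extends to a map
$r\colon W\to\Xm$ with the following properties.
\begin{itemize}
\item[$\mathbf{i.}$] It is an isomorphism on $\pi_1$, and on the mod $p$
homology of universal covers for every $p$. The homotopy groups of its
homotopy fibre are $\bbQ$-vector spaces.
\item[$\mathbf{ii.}$] If the inertia groups are finite, it is an
equivalence.
\end{itemize}
\end{thm}

\begin{proof}
Write $B=B\X$ and $X=\Xm$. The extension exists because $X$ is null. By
construction $\pi_1B\to\pi_1W$ is onto. Every component of a compact Lie
group contains an element of finite order, and every map $B\bbZ/m\to W$ is
null-homotopic by Zabrodsky's lemma. Hence the groups $\pi_1(BI_x)$ die in
$W$, and Noohi's theorem gives $\pi_1W\cong\pi_1X$.

Let $\tilde B\to\tilde W\to\tilde X$ be obtained by pulling back the
universal cover of $X$. Then $\tilde W$ is obtained from $\tilde B$ by
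attaching cones on spaces $\Sigma^kB\bbZ/p$. So $\tilde B\to\tilde W$ is a
rational homology equivalence, and it induces an equivalence on
$\Map(-,T)$ for null $T$. Also, $\tilde B\to\tilde X$ is the map $q$ of an
admissible stack.

Let $T$ be $\tilde W\pc$ or $\tilde X\pc$. By Theorem
\ref{T:quoted}.$\mathbf{i}$ and Lemma \ref{L:Dwyer}, $T$ is $BK$-null for
all compact Lie groups $K$. Thus
\[
 \Map(\tilde X\pc,T)\simeq\Map(\tilde B,T)\simeq\Map(\tilde W\pc,T).
\]
As this holds for both choices of $T$, the map $\tilde W\pc\to\tilde X\pc$
is an equivalence. The homotopy fibre of $r$ is nilpotent, has abelian
fundamental group, and has contractible $p$-completion for all $p$. Its
homotopy groups are therefore uniquely divisible. This proves
($\mathbf i$).

If the inertia groups are finite, Lemma \ref{L:descent} also applies to
$T=K(\bbQ,n)$. Then $\tilde W\to\tilde X$ is a rational homology
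equivalence as well, and ($\mathbf{ii}$) follows.
\end{proof}

\begin{cor}\label{C:groups}
Suppose in addition that $\pi_n(\Xm)$ is finitely generated for all
$n\geq2$. Let $D_n$ be the maximal divisible subgroup of $\pi_n(W)$ for
$n\geq 2$, and put $D_1=0$. Then, for $n\geq2$, the torsion subgroup of
$D_{n-1}$ is $(\bbQ/\bbZ)^{d_n}$ for some integer $d_n$, and
\[
   \pi_n(\Xm)\cong \pi_n(W)/D_n\oplus\bbZ^{d_n}.
\]
\end{cor}

\begin{proof}
Let $F$ be the homotopy fibre of $r$. The image of $\pi_nF$ in $\pi_nW$ is
divisible with finitely generated cokernel, so it is $D_n$. Thus
$\pi_nW/D_n$ is the kernel of $\partial\colon\pi_n(\Xm)\to\pi_{n-1}F$. The
image of $\partial$ is free abelian of some finite rank $d_n$, and its
cokernel is $D_{n-1}$.
\end{proof}

\section{Unipotent comparisons}\label{S:Comparisons}

For a finitely generated abelian group $A$, put
$\hat A=A\otimes\hat\bbZ$. This is an exact functor, and
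$A\cap\hat A_1=A_1$ for every subgroup $A_1\subseteq A$.

\begin{defn}\label{D:comparison}
A {\bf comparison} is a triple $(A,A',\alpha)$, where $A$ and $A'$ are
finitely generated abelian groups and $\alpha\colon\hat A\to\hat A'$ is an
isomorphism. A morphism is a pair of homomorphisms compatible with the
maps $\alpha$. Comparisons form an abelian category. A comparison is
{\bf integral} if $\alpha(A)=A'$. It is {\bf unipotent} if it has a finite
filtration with integral quotients.
\end{defn}

Comparisons of finite groups are integral. More generally, a comparison is
integral if $\alpha\otimes\bbQ$ comes from an isomorphism
$A\otimes\bbQ\to A'\otimes\bbQ$, because $A$ is the fibre product of
$\hat A$ and $A\otimes\bbQ$ over $\hat A\otimes\bbQ$.

Subobjects and quotients of integral comparisons are integral. So
unipotent comparisons are closed under subobjects, quotients and
extensions. They are also preserved by $\Hom(-,L)$ for a finitely
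generated abelian group $L$.

A unipotent comparison has a {\bf canonical filtration} with integral
quotients, which is invariant under all automorphisms. It is given by
$A_0=A_0'=0$ and
\[
  A_{i+1}/A_i=\{x\in A/A_i\mid\alpha(x)\in A'/A_i'\},\qquad
  A'_{i+1}/A'_i=\alpha(A_{i+1}/A_i).
\]
It is exhaustive because it contains, term by term, any filtration with
integral quotients.

The next lemma is an elementary form of strong approximation for unipotent
groups.

\begin{lem}\label{L:density}
Let $\Gamma\to\mathcal G$ be a homomorphism to a profinite group, with
dense image. Let $\Gamma$ act nilpotently on a finitely generated abelian
group $H$, and suppose that the action on $\hat H$ comes from a continuous
action of $\mathcal G$. Then, for $k,k'\in H$, the set
$\{\gamma\in\Gamma\mid\gamma k'=k\}$ has dense image in
$\{g\in\mathcal G\mid gk'=k\}$.
\end{lem}

\begin{proof}
We induct on the nilpotency length of the action, starting from $H=0$. Let
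$H_1=H^\Gamma$; then $\mathcal G$ fixes $\hat H_1$. Suppose that $gk'=k$,
and let $U\subseteq\mathcal G$ be an open normal subgroup. We must find
$\gamma\in\Gamma$ with image in $Ug$ and with $\gamma k'=k$.

By induction there is $\gamma_0$ with image in $Ug$ and with
$\gamma_0k'\equiv k$ modulo $H_1$. Replacing $k'$ by $\gamma_0k'$ and $g$
by $g\gamma_0^{-1}$, we may assume that $g\in U$ and $k-k'\in H_1$. Let
$U_1\subseteq U$ be the stabilizer of $k'$ modulo $\hat H_1$, and let
$\Gamma_1$ be its preimage in $\Gamma$. By induction again, $\Gamma_1$ has
dense image in $U_1$. The formula $\delta(u)=uk'-k'$ defines a continuous
homomorphism $U_1\to\hat H_1$ with $\delta(\Gamma_1)\subseteq H_1$. The
element $k-k'=\delta(g)$ lies in $H_1$ and in the closure of the subgroup
$\delta(\Gamma_1)$. So it lies in $\delta(\Gamma_1)$.
\end{proof}

\section{Approximation of profinite equivalences}\label{S:Approximation}

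\noindent{\bf Conventions.} In this section $X$ and $X'$ are connected
finite complexes with finitely generated higher homotopy groups. We are
given a connected space $W$ and maps
\[
    X\xleftarrow{\ r\ }W\xrightarrow{\ r'\ }X'
\]
which are isomorphisms on $\pi_1$, and on the mod $p$ homology of universal
covers for all $p$. We call the common fundamental group $\pi$. A
{\bf coefficient module} is a $\pi$-module which is finitely generated as
an abelian group.

\vspace{0.1in}

The maps $r$ and $r'$ are isomorphisms on cohomology with finite local
coefficients. So for each coefficient module $L$ they define a comparison
\[
   \bH^i(X;L)=\big(H^i(X;L),\,H^i(X';L),\,(r'^*)^{-1}r^*\big).
\]

\begin{thm}\label{T:approximation}
Suppose that $\bH^i(X;L)$ is unipotent for all $i$ and all coefficient
modules $L$. Then for every finite complex $D$ and every map
$d\colon D\to W$ there is an equivalence $f\colon X\to X'$ with
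$frd\simeq r'd$.
\end{thm}

The proof occupies the rest of this section. Enlarging $D$, we may assume
that it is connected and that $\pi_1D\to\pi$ is onto. We choose a base point
in $D$. All spaces, maps and homotopies will be under $D$, with cofibrations
as structure maps.

For a connected space $Y$ with fundamental group $\pi$, let $\hat Y$ be the
result of applying $\prod_p(-)\pc$ to the fibres of $Y\to B\pi$. The map
$Y\to\hat Y$ is an isomorphism on cohomology with finite local coefficients,
hence also with coefficients in $\hat L$. If the higher homotopy groups of
$Y$ are finitely generated, then those of $\hat Y$ are their completions.
The maps $r$ and $r'$ give an equivalence $\hat f\colon\hat X\to\hat X'$. It
induces the comparisons $\bH^i(X;L)$, and also $\pi$-equivariant comparisons
$\bpi_n=(\pi_nX,\pi_nX',\hat f_*)$ for $n\geq2$.

\begin{lem}\label{L:FP}
The group $\pi$ is of type $FP_\infty$. In particular $H^i(\pi;L)$ is
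finitely generated, with completion $H^i(\pi;\hat L)$.
\end{lem}

\begin{proof}
This is a standard argument. Suppose that the $\bbZ\pi$-module $\bbZ$ is
$FP_n$. Tensoring a resolution shows that torsion-free coefficient modules
are $FP_n$. A finite module is a quotient of two of these, so all
coefficient modules are $FP_n$. Among them are the homology groups of the
universal cover $\tilde X$.

By \cite{BE}, a module $A$ is $FP_n$ if and only if
$\colim\Ext^s_{\bbZ\pi}(A,N_\lambda)=0$ for $s\leq n$ and every direct system
with $\colim N_\lambda=0$. Take the colimit of the spectral sequences
$\Ext^s_{\bbZ\pi}(H_t\tilde X,N_\lambda)\Rightarrow H^{s+t}(X;N_\lambda)$. The
columns $s\leq n$ vanish, and so does the abutment, since $X$ is finite.
Hence $E_2^{n+1,0}=0$, and $\bbZ$ is $FP_{n+1}$.
\end{proof}

\subsection{A refined Postnikov tower}

Suppose that $\bpi_i$ is unipotent for $2\leq i<n$. The canonical filtrations
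consist of $\pi$-submodules. We use them to refine the Postnikov towers of $X$
and $X'$, up to level $n-1$, to towers
\[
  B\pi=Y_0\leftarrow Y_1\leftarrow\cdots,\qquad
  B\pi=Y'_0\leftarrow Y'_1\leftarrow\cdots.
\]
A typical stage is obtained by attaching cells to kill one term of the
filtration of some $\pi_i$, together with all homotopy groups above $i$. The
maps $Y_{j+1}\to Y_j$ and $Y'_{j+1}\to Y'_j$ have the same fibre $K(A_j,n_j)$,
once we identify the two groups by the integral comparison between them. By
obstruction theory, $\hat f$ induces compatible equivalences
$\hat Y_j\to\hat Y'_j$, and these are the identity on the groups $\hat A_i$,
$i<j$.

Consider the spectral sequence
\begin{equation}\label{E:Serre}
  H^s\big(Y_j;H^t(K(A_j,n_j);L)\big)\Longrightarrow H^{s+t}(Y_{j+1};L),
\end{equation}
and its analogues for $Y'_{j+1}$ and for the completed spaces. The inner
cohomology groups are coefficient modules, and $\hat f$ is the identity on
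their completions. Starting from Lemma \ref{L:FP}, induction on $j$ shows that
$H^i(Y_j;L)$ and $H^i(Y_j';L)$ are finitely generated, that their completions
are $H^i(\hat Y_j;\hat L)$ and $H^i(\hat Y'_j;\hat L)$, and that the comparison
$\bH^i(Y_j;L)$ defined by $\hat f$ is unipotent.

\begin{lem}\label{L:homotopy}
Under the hypothesis of Theorem \ref{T:approximation}, $\bpi_n$ is unipotent
for all $n\geq2$.
\end{lem}

\begin{proof}
Assume this in degrees below $n$, and let $Y$ be the $(n-1)$-st Postnikov
section of $X$. Since $H^{n+1}(Y,X;L)=\Hom_\pi(\pi_nX,L)$, there is an exact
sequence of comparisons
\[
   \bH^n(X;L)\to\Hom_\pi(\bpi_n,L)\to\bH^{n+1}(Y;L).
\]
(The functor $\Hom_\pi$ commutes with completion because $\pi$ is finitely
generated.) So the middle term is unipotent. Now take $L=\pi_nX$. Then
evaluation is a monomorphism $\bpi_n\to\Hom(\Hom_\pi(\bpi_n,L),L)$, and its
target is unipotent.
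\end{proof}

\subsection{Proof of Theorem \ref{T:approximation}}

By Lemma \ref{L:homotopy}, the refined towers exist at all levels. Let $E_j$ be
the set of homotopy classes of maps $Y_j\to Y'_j$ which preserve the
filtrations of the higher homotopy groups and are the identity on the quotients
$A_0,\dots,A_{j-1}$. Being under $D$, such maps are the identity on $\pi$, so
they are equivalences. Define $\hat E_j$ in the same way using maps
$\hat Y_j\to\hat Y_j'$. Using self-maps of $Y_j$ and of $\hat Y_j$ instead, we
get groups $\Gamma_j$ and $\hat\Gamma_j$. A map in any of these sets descends to
the lower stages. So induction with \eqref{E:Serre} shows that $\Gamma_j$ acts
nilpotently on each $H^i(Y_j;L)$, and hence on each $H^i(Y_j,D;L)$.

We next define topologies. Let $Y$ be a stage of either tower, and let $F_sY$ be
the result of applying $\prod_{p\leq s}R_s$ to the fibres of $Y\to B\pi$, with
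one factor for each prime. The higher homotopy groups of $F_sY$ are finite and
almost all zero, and $\hat Y\simeq\holim F_sY$. For two stages $Y$ and $Y'$, the
space of maps $Y\to F_sY'$ has finitely many components and finite homotopy
groups, by obstruction theory. Therefore
\[
   [\hat Y,\hat Y']=[Y,\hat Y']=\varprojlim_s\,[Y,F_sY']
\]
is a profinite set. For finite $J$ we have $\colim_t H^*(F_tY;J)=H^*(Y;J)$, so
every map $Y\to F_sY'$ factors through some $F_tY$. It follows that composition
is continuous, and so are the actions on completed homotopy and cohomology
groups. Thus $\hat E_j$ is compact and $\hat\Gamma_j$ is a profinite group.

\emph{We claim that $E_j\to\hat E_j$ has dense image.} This is clear for $j=0$.
Assume it for $j$. Since $\hat f$ gives an element of $\hat E_j$, the set $E_j$
is not empty. Use one of its elements to identify $Y'_j$ with $Y_j$. Then
$E_j=\Gamma_j$ and $\hat E_j=\hat\Gamma_j$.

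Write $A=A_j$ and $n=n_j$. The fibrations $Y_{j+1}$ and $Y'_{j+1}$ over $Y_j$,
with their lifts of $D$, are classified by elements
$k,k'\in H=H^{n+1}(Y_j,D;A)$. An element $\gamma\in\Gamma_j$ lifts to $E_{j+1}$
if and only if $\gamma^*k'=k$. Any two lifts differ by the fibrewise translation
$\tau_c\in\Gamma_{j+1}$ attached to some $c\in H^n(Y_j,D;A)$. The same statements
hold after completion.

Let $g\in\hat E_{j+1}$ lie over $\bar g\in\hat\Gamma_j$, so that $\bar g^*k'=k$ in
$\hat H$. By Lemma \ref{L:density}, $\bar g$ is the limit of a sequence
$\gamma_i\in\Gamma_j$ with $\gamma_i^*k'=k$. Lift each $\gamma_i$ to $E_{j+1}$. A
subsequence of the lifts converges to some $g'\in\hat E_{j+1}$, which also lies
over $\bar g$. Hence $g=g'\tau_c$ with $c\in H^n(Y_j,D;\hat A)$. The homomorphism
$c\mapsto\tau_c$ is continuous, since finite index subgroups of a finitely
generated $\hat\bbZ$-module are open. Approximating $c$ by integral classes, we
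see that $g$ is in the closure of the image of $E_{j+1}$. This proves the claim.

In particular, no $E_j$ is empty. Choose $m$ larger than the dimensions of $X$,
$X'$ and $D$. We obtain an equivalence under $D$ between the $m$-th Postnikov
sections of $X$ and $X'$. It lifts to a map $f\colon X\to X'$ under $D$ which is
an isomorphism on $\pi_i$ for $i\leq m$. By Whitehead's theorem, $f$ is an
equivalence. \qed

\section{Fixed stacks of tori}\label{S:Tori}

\noindent{\bf Conventions.} In this section $G=U(n)$, $n\geq0$, and $M$ is a
connected finite $G$-CW complex. We put $B=M_{hG}$ and $X=M/G$. Coefficient
modules $L$ are modules over $\pi_1X$, and are pulled back to all spaces over
$X$. Borel constructions are realizations of nerves of action groupoids. In
particular, $BS$ is a topological abelian group when $S$ is a torus.

\subsection{Definition}\label{SS:fixed}

For a torus $S$, put
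\[
   F(S)=\{(\rho,m)\in\Hom(S,G)\times M\mid \rho(S)\text{ fixes }m\},
\]
with the action $g(\rho,m)=(g\rho g^{-1},gm)$. The stack $[F(S)/G]$ parametrizes
points $x$ of $[M/G]$ together with a homomorphism $S\to I_x$. A homomorphism of
tori $i\colon S\to S'$ gives a map $i^*\colon F(S')\to F(S)$.

For $a\in\pi_0F(S)$, let $\Phi(a)$ be the Borel construction of the corresponding
component. The centralizer $C$ of a homomorphism $\rho\colon S\to G$ is a product
of unitary groups, so it is connected. Hence $a$ amounts to a conjugacy class of
homomorphisms $\rho$ and a component $c$ of the fixed set $M^\rho$, and
\[
   \Phi(a)\simeq c_{hC}.
\]
The space $M^\rho$ is built from finitely many pieces $(G/K)^\rho\times D^k$, with
$(G/K)^\rho$ a closed manifold. So $\Phi(a)$ is equivalent to a complex with finite
skeleta.

An element $s\in S$ acts on the arrows of the action groupoid of $F(S)$, by sending
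the arrow $g$ with source $(\rho,m)$ to $g\rho(s)$. On realizations this gives an
action of $BS$ on $\Phi(a)$, natural in $S$. Composing with the projection to $B$
gives a map
\[
   \ev\colon BS\times\Phi(a)\to B.
\]
Note that $q\circ\ev$ is constant in the first variable. Let
$e_a\colon BS\to B$ be the restriction of $\ev$ to a point of $\Phi(a)$, and let
$\epsilon\colon H^*(\Phi(a))\to H^*(BS)$ be restriction to an orbit of $BS$. On
classes coming from $BC$, the map $\epsilon$ is $\rho^*$.

\subsection{Rational cohomology}

\begin{lem}\label{L:localization}
Let $a=(\rho,c)$, and tensor all coefficients with a field of characteristic
zero.
\begin{itemize}
\item[$\mathbf{i.}$] For every $y\in H^*(\Phi(a);L)$ there is a homogeneous
$z\in H^*(BC)$ with $\rho^*z\neq0$ such that $zy$ lies in the $H^*(BC)$-submodule
generated by the image of $H^*(B;L)$.
\item[$\mathbf{ii.}$] If $z\in H^*(\Phi(a))$ is homogeneous and
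$\epsilon(z)\neq0$, then multiplication by $z$ is injective on $H^*(\Phi(a);L)$.
\item[$\mathbf{iii.}$] The homomorphism $e_a^*\colon H^*(B)\to H^*(BS)$
determines $a$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Part $(\mathbf{i})$]
This is the localization theorem; we recall the argument. Let $\Sigma$ be the
multiplicative set of homogeneous $z\in H^*(BC)$ with $\rho^*z\ne0$. Suppose that a
closed subgroup $K\subseteq C$ does not contain the central torus $\rho(S)$. Then
a maximal torus of $C$ has a character which is trivial on a maximal torus of $K$
but not on $\rho(S)$. The product of the Weyl conjugates of its Chern class lies
in $\Sigma$ and vanishes on $BK$.

Applying this to the complement of a tubular neighbourhood, we find for every
closed $C$-manifold $V$ an element of $\Sigma$ which annihilates
$H^*_C(V,V^\rho)$. The system $L$ is constant on each $G$-cell of $M$. So, by
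induction on these cells, an element of $\Sigma$ annihilates $H^*_C(M,M^\rho;L)$.
Thus every class in $H^*_C(M^\rho;L)$ has a $\Sigma$-multiple that extends to
$H^*_C(M;L)$. By the Leray--Hirsch theorem for the flag bundle
$M_{hC}\to M_{hG}$, the latter module is generated over $H^*(BC)$ by $H^*(B;L)$.

\vspace{0.1in}
\noindent{\em Proof of Part} ($\mathbf{ii}$).
Let $\mu\colon BS\times\Phi(a)\to\Phi(a)$ be the action, and grade
$H^*(BS)\otimes H^*(\Phi(a);L)$ by the second factor. If $y\ne0$, then
$\mu^*y\neq0$, since $\mu$ has a section. Let $y_0$ be the lowest nonzero term of
$\mu^*y$. The term of $\mu^*(zy)$ in the same degree is $\epsilon(z)y_0$. This is
nonzero because $H^*(BS)$ is a domain.

\vspace{0.1in}
\noindent{\em Proof of Part} ($\mathbf{iii}$).
The images of the Chern classes determine the weights of $\rho$, hence its
conjugacy class. Let $c\ne c'$ be components of $M^\rho$ giving the same map on
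$H^*(B)$. The two restriction maps $H^*_C(M)\to H^*(BS)$ also agree on $H^*(BC)$,
so they are equal. But by the proof of ($\mathbf i$), some class in $H^*_C(M)$
restricts to an element of $\Sigma$ on $c$ and to zero on $c'$. This is a
contradiction.
\end{proof}

\subsection{Fixed stacks as mapping spaces}

\begin{prop}\label{P:mapping}
Fix a prime $p$ and a finite quotient $Q$ of $\pi_1X$.
\begin{itemize}
\item[$\mathbf{i.}$] For every map $e\colon BS\to B$ there is $a\in\pi_0F(S)$ such
that $e$ and $e_a$ become homotopic in $R^Q_sB$ for all $s$.
\item[$\mathbf{ii.}$] For $a\in\pi_0F(S)$, let $\Psi_s(a)$ be the component of
$e_a$ in $\Map(BS,R^Q_sB)$. For every allowed $\pi_1X$-module $J$, the adjoint of
$\ev$ induces an isomorphism
\[
   \colim_sH^*(\Psi_s(a);J)\xrightarrow{\ \sim\ }H^*(\Phi(a);J).
\]
\end{itemize}
\end{prop}

Here $J$ is pulled back to $\Psi_s(a)$ by evaluation at a point of $BS$. As $BS$ is
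simply connected, the resulting local system is canonically independent of the
point.

\begin{proof}
First let $Q$ be trivial. There is a fibre sequence $M\pc\to B\pc\to BG\pc$. So the
homotopy fibre of $\Map(BS,B\pc)\to\Map(BS,BG\pc)$ over $B\rho$ is the space
$(M\pc)^{hS}$ of sections of the fibrewise completion of $M_{hS}\to BS$, where $S$
acts through $\rho$. Completing $\ev$ gives a map of fibre sequences
\[
\begin{array}{ccccc}
 (M^\rho)\pc&\longrightarrow&((M^\rho)_{hC})\pc&\longrightarrow&BC\pc\\[2pt]
 \downarrow&&\downarrow&&\downarrow\\[2pt]
 (M\pc)^{hS}&\longrightarrow&\Map(BS,B\pc)_\rho&\longrightarrow&
 \Map(BS,BG\pc)_{B\rho},
\end{array}
\]
where the subscript $\rho$ indicates the components lying over that of $B\rho$. The
right hand arrow is an equivalence by Theorem \ref{T:quoted}.$\mathbf{iii}$.

Let $S_k\subseteq S$ be the subgroup of elements of order dividing $p^k$. The
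homotopy fibre of $B(\bigcup S_k)\to BS$ is mod $p$ acyclic, so
$(M\pc)^{hS}\simeq\holim_k(M\pc)^{hS_k}$. The space $M$ has the equivariant homotopy
type of a finite $S_k$-CW complex, since each orbit $G/K$ can be triangulated
equivariantly \cite{Illman}. By Theorem \ref{T:quoted}.$\mathbf{ii}$, the terms of
the limit are $(M^{S_k})\pc$. The action of $S$ has finitely many stabilizers and
$\bigcup S_k$ is dense, so $M^{S_k}=M^\rho$ for large $k$. Thus the left hand arrow
is an equivalence, and hence so is the middle one.

Every $e$ lies over some $B\rho$, so ($\mathbf i$) follows. The middle arrow
restricts to an equivalence $\Phi(a)\pc\to\holim_s\Psi_s(a)$, which is the limit of
the maps $R_s\Phi(a)\to\Psi_s(a)$ induced by $\ev$. The spaces $\Psi_s(a)$ are
$p$-finite, since $BS$ has finite type. So Lemma \ref{L:towers} gives
($\mathbf{ii}$).

For general $Q$, let $\tilde M\to M$ be the pull-back of the $Q$-cover of $X$. It is a
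connected finite $G$-CW complex, and $\tilde B=\tilde M_{hG}$ is the $Q$-cover of $B$.
Part ($\mathbf i$) follows by lifting $e$ to $\tilde B$. For ($\mathbf{ii}$), map both
spaces to $\Map(BS,BQ)\simeq BQ$. The homotopy fibre of $\Phi(a)$ is the disjoint union
of the finitely many spaces $\Phi(\tilde a)$ for $\tilde M$ with $\tilde a$ over $a$.
That of $\Psi_s(a)$ is the union of the components of the $e_{\tilde a}$ in
$\Map(BS,R_s\tilde B)$. These components are distinct for large $s$, because by Lemma
\ref{L:localization}.$\mathbf{iii}$ the maps $e_{\tilde a}$ are distinguished by
cohomology modulo some power of $p$. Now apply the first case to $\tilde M$, filter $J$
by $\bbF_pQ$-modules, and use the Serre spectral sequence.
\end{proof}

\subsection{A rational model for the coarse moduli space}\label{SS:model}

Consider a finite set of pairs $(S_a,a)$, with $S_a$ a torus and $a\in\pi_0F(S_a)$. We
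make these the objects of a topological category $\OO$ with morphism spaces
\[
   \OO(a,b)=\{i\in\Hom(S_a,S_b)\mid i^*b=a\}\times BS_b.
\]
A morphism $(i,u)$ stands for the map $BS_a\to BS_b$, $v\mapsto u\cdot Bi(v)$, and
morphisms are composed accordingly. The rule $y\mapsto i^*(u\cdot y)$ makes $\Phi$ a
contravariant functor on $\OO$. The adjoint $\Phi(a)\to\Map(BS_a,B)$ of $\ev$ is a
natural transformation.

For a contravariant functor $\Psi$ on $\OO$, let $Z(\Psi)$ be its homotopy colimit, that
is, the fat realization of the simplicial space
\begin{equation}\label{E:bar}
  [k]\longmapsto\coprod_{a_0,\dots,a_k}
  \OO(a_0,a_1)\times\cdots\times\OO(a_{k-1},a_k)\times\Psi(a_k).
\end{equation}
The maps $\Phi(a)\to X$ are compatible with all morphisms, so they define a map
$Z(\Phi)\to X$.

For each cell $G/K\times D^k$ of $M$, choose a maximal torus $T\subseteq K$. The
inclusion of $T$ and the centre of $\{K\}\times D^k$ determine an element
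$b\in\pi_0F(T)$. We call $(T,b)$ a {\bf cell object}.

\begin{prop}\label{P:model}
If $\OO$ contains a cell object for every cell of $M$, then $Z(\Phi)\to X$ is an
isomorphism on cohomology with coefficients in $L\otimes\bbQ$.
\end{prop}

\begin{proof}
For a $G$-space $U$ over $M$, let $\Phi_U(a)$ be the Borel construction on the space of
pairs $(\rho,u)$ such that $\rho(S_a)$ fixes $u$ and the image of the pair lies in $a$.
The functor $U\mapsto Z(\Phi_U)$ takes a cell $G/K\times D^k$ to
$Z(\Phi_{G/K})\times D^k$, and cell attachments to homotopy pushouts. So it is enough to
show that $Z(\Phi_{G/K})$ is rationally acyclic for every cell. Let $(T,b)$ be the cell
object, and let $N$ be the normalizer of $T$ in $K$.

The functor $\Phi_{G/T}$ is equivalent to the representable functor $\OO(-,b)$, so
$Z(\Phi_{G/T})$ is contractible. As $S_a$ is connected,
$\Phi_{G/T}(a)\to\Phi_{G/N}(a)$ is a principal covering with finite group $N/T$.
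Therefore $Z(\Phi_{G/N})$ is rationally acyclic.

Finally, $\Phi_{G/N}(a)\to\Phi_{G/K}(a)$ is a fibre bundle over each component. Its fibre
over $\rho\colon S_a\to K$ is $(K/N)^\rho$, the space of maximal tori of $K$ containing
$\rho(S_a)$. This is the space of all maximal tori of the connected group $C_K(\rho)^0$,
which is rationally acyclic. Hence $Z(\Phi_{G/N})\to Z(\Phi_{G/K})$ is a rational homology
equivalence.
\end{proof}

\section{Homotopy type of the coarse moduli space}\label{S:Main}

\begin{thm}\label{T:main}
Let $G$ and $G'$ be compact Lie groups. Let $M$ be a finite $G$-CW complex and $M'$ a
finite $G'$-CW complex, with connected orbit spaces $X$ and $X'$, and let
$\varphi\colon M_{hG}\to M'_{hG'}$ be an equivalence. Assume that $\pi_1X$ is finite or,
more generally, that $\pi_nX$ and $\pi_nX'$ are finitely generated for all $n\geq2$. Then
$X$ and $X'$ are homotopy equivalent.

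More precisely, for every map $d\colon D\to M_{hG}$ from a finite complex, there is a
homotopy equivalence $f\colon X\to X'$ with $fqd\simeq q'\varphi d$.
\end{thm}

\begin{proof}
Embed $G$ in $U(n)$ and replace $M$ by $U(n)\times_GM$. This changes neither the quotient
stack nor the orbit space. So we may assume that $G$ and $G'$ are unitary groups. We use the
notation of \S\ref{S:Tori}, with primes for $M'$.

Let $\bar B$ be the mapping cylinder of $\varphi\colon B\to B'$, and let $W=P\bar B$. By
Theorem \ref{T:null}, $q$ and $q'$ extend to maps $r\colon W\to X$ and $r'\colon W\to X'$
which are isomorphisms on $\pi_1$ and on the mod $p$ homology of universal covers. If the
common fundamental group $\pi$ is finite, then the higher homotopy groups of $X$ and $X'$ are
finitely generated, by Serre's theorem. So we are in the situation of
\S\ref{S:Approximation}. By Theorem \ref{T:approximation}, it suffices to prove that
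$\bH^i(X;L)$ is unipotent for each coefficient module $L$.

\vspace{0.1in}
\noindent{\em Step 1: matching the fixed stacks.}
Let $S$ be a torus and $a'\in\pi_0F'(S)$. Choose a prime $p$ and a finite quotient $Q$ of
$\pi$. By Proposition \ref{P:mapping}.$\mathbf i$, there is $a\in\pi_0F(S)$ such that $e_a$ and
$e_{a'}$ are homotopic in every $R^Q_s\bar B$. The two maps then agree on
$H^*(\bar B;\bbZ/p^k)$ for all $k$, hence on rational cohomology. By Lemma
\ref{L:localization}.$\mathbf{iii}$, $a$ is independent of $p$ and $Q$. By symmetry we get a
bijection $\pi_0F(S)\cong\pi_0F'(S)$, characterized by $e_a^*=e_{a'}^*$. It is natural in $S$,
and we use it to identify the two sets.

Let $\OO$ be the category whose objects are the cell objects of $M$ and those of $M'$. Both
$\Phi$ and $\Phi'$ are functors on $\OO$, and Proposition \ref{P:model} applies to both. Put
$Z=Z(\Phi)$ and $Z'=Z(\Phi')$.

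Each $\OO(a,b)$ has finitely many components. Indeed, suppose that $b$ is a cell object of $M$;
the case of $M'$ is the same. The representation $S_b\to G$ is faithful, so its weights generate
the character group. A homomorphism $i$ with $i^*b=a$ must pull these back to weights of
$S_a\to G$, which leaves finitely many choices. It follows that the skeleta $Z^{(m)}$ and
$Z'^{(m)}$ of the fat realizations are equivalent to complexes with finitely many cells in each
dimension.

\vspace{0.1in}
\noindent{\em Step 2: comparing the two models.}
For a prime $p$, let $Q$ be the image of $\pi$ in $\Aut(L/pL)$, so that the modules $J=L/p^kL$
are allowed. Let $\Psi_s(a)$ be the component of $e_a$ in $\Map(BS_a,R^Q_s\bar B)$. By Step 1 we
have natural transformations
\[
    \Phi\longrightarrow\Psi_s\longleftarrow\Phi'.
\]
By Proposition \ref{P:mapping}.$\mathbf{ii}$, they induce isomorphisms on $\colim_sH^*(-;J)$. The
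same is then true for the spaces in \eqref{E:bar} and for the skeleta of their realizations.
Taking the limit over $k$ and the product over $p$, we obtain comparisons $\bH^i(\Phi(a);L)$,
$\bH^i(Z^{(m)};L)$ and $\bH^i(Z^{(m)},Z^{(m-1)};L)$ between the unprimed and the primed groups.
They are compatible with the long exact sequences of the pairs.

\vspace{0.1in}
\noindent{\em Step 3: $\bH^i(\Phi(a);L)$ is integral.}
Choose a prime $p$ and a field embedding $\sigma\colon\bbQ_p\to\bbC$. Using the tower of Step 2
for both $L$ and $\bbZ$, and extending scalars by $\sigma$, we get a graded ring homomorphism $u$
and a $u$-linear map $v$,
\begin{align*}
  u&\colon H^*(\Phi(a);\bbC)\to H^*(\Phi'(a);\bbC),\\
  v&\colon H^*(\Phi(a);L\otimes\bbC)\to H^*(\Phi'(a);L\otimes\bbC).
\end{align*}
Both commute with the maps from the cohomology of $\bar B$. Moreover $\epsilon'u=\epsilon$, since
the maps to the connected space $\Psi_s(a)$ are $BS_a$-equivariant. \emph{We claim that there is
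at most one pair $(u,v)$ with these properties.}

Let $(u_1,v_1)$ and $(u_2,v_2)$ be two such pairs. Let $\rho$ and $C$ be attached to $a$ as in
\S\ref{SS:fixed}. We have $C=\prod_\chi U(m_\chi)$, where $\chi$ runs over the distinct weights of
$\rho$. Let $c_\chi(t)$ be the monic Chern polynomial of the factor $U(m_\chi)$, pulled back to
$\Phi(a)$. Then $\epsilon(c_\chi)=(t+\chi)^{m_\chi}$. The coefficients of $\prod_\chi c_\chi$ come
from $BG$, hence from $\bar B$. So
\[
    \prod_\chi u_1(c_\chi)=\prod_\chi u_2(c_\chi).
\]
The resultant of $u_1(c_\chi)$ and $\prod_{\psi\neq\chi}u_2(c_\psi)$ is homogeneous, and
$\epsilon'$ takes it to $\pm\prod_{\psi\ne\chi}(\chi-\psi)^{m_\chi m_\psi}\neq0$. By Lemma
\ref{L:localization}.$\mathbf{ii}$ it is not a zero divisor. After we invert it, the two
polynomials generate the unit ideal, so $u_1(c_\chi)$ divides $u_2(c_\chi)$. These are monic of the
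same degree, hence equal. Thus $u_1$ and $u_2$ agree on the image of $H^*(BC)$.

Now let $y\in H^*(\Phi(a);L\otimes\bbC)$, and choose $z$ as in Lemma
\ref{L:localization}.$\mathbf i$. Then $v_1(zy)=v_2(zy)$, that is,
$u_1(z)\big(v_1(y)-v_2(y)\big)=0$. Since $\epsilon'u_1(z)=\rho^*z\neq0$, Lemma
\ref{L:localization}.$\mathbf{ii}$ gives $v_1(y)=v_2(y)$. In the same way $u_1=u_2$. This proves the
claim.

So $v$ is independent of $p$ and $\sigma$. Composing $\sigma$ with automorphisms of $\bbC$, we see
that the matrix entries of $v$ in rational bases are fixed by $\Aut(\bbC)$, hence rational. Thus a
single rational matrix gives the comparison at every prime, and the comparison is integral.

By the K\"unneth formula applied to \eqref{E:bar}, $\bH^i(Z^{(m)},Z^{(m-1)};L)$ is a finite direct
sum of comparisons $\bH^j(\Phi(a);L)$. Therefore $\bH^i(Z^{(m)};L)$ is unipotent.

\vspace{0.1in}
\noindent{\em Step 4: return to the coarse moduli spaces.}
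We check that the maps $Z\to X$ and $Z'\to X'$ define a morphism of comparisons
\begin{equation}\label{E:morphism}
   \bH^i(X;L)\longrightarrow\bH^i(Z^{(m)};L).
\end{equation}
Fix $p$, $Q$ and $J$ as in Step 2. For $Y=X$, $W$ or $X'$, let $Z_s(Y)$ be the homotopy colimit of the
functor sending $a$ to the component of the constant maps in $\Map(BS_a,R^Q_sY)$. The constant maps
give
\[
    B\OO\times R^Q_sY\longrightarrow Z_s(Y).
\]
For $Y=X$ this is an isomorphism on $\colim_sH^*(-;J)$, by Proposition
\ref{P:mapping}.$\mathbf{ii}$ for the trivial group. The same then holds for $W$ and $X'$, since $r$
and $r'$ induce equivalences of the towers $R_s^Q$. Projecting to the second factor, we get
homomorphisms
\[
    \theta_Y\colon H^*(Y;J)\to\colim_sH^*(Z_s(Y);J)
\]
which commute with $r^*$ and $r'^*$.

Since $qe_a$ is constant, $e_a$ is null-homotopic in $R^Q_sW$. So there is a map
$Z(\Psi_s)\to Z_s(W)$. The composite $Z\to Z(\Psi_s)\to Z_s(W)\to Z_s(X)$ factors through
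$B\OO\times X$, because $q\circ\ev$ is constant along $BS_a$. Hence, for $\xi\in H^*(X;J)$, the
pull-back of $\xi$ to $Z$ equals the pull-back of $\theta_W(r^*\xi)$ through $Z(\Psi_s)$. The same
holds for $\xi'\in H^*(X';J)$ and $Z'$. If $r^*\xi=r'^*\xi'$, the two pull-backs therefore come from one
class on $Z(\Psi_s)$. This shows that \eqref{E:morphism} is a morphism.

For $m>i$, its kernel is finite by Proposition \ref{P:model}, and its target is unipotent by Step 3. So
$\bH^i(X;L)$ is unipotent, as required.
\end{proof}

\subsection{Application to quotients of group actions}

Compact smooth $G$-manifolds are finite $G$-CW complexes \cite{Illman}. This gives the first of the
following two consequences.

\begin{cor}\label{C:manifolds}
Among smooth actions of compact Lie groups on compact manifolds whose orbit spaces are connected with
finite fundamental group, the homotopy type of the Borel construction determines that of the orbit
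space.
\end{cor}

\begin{cor}\label{C:GIT}
Among algebraic actions of complex reductive groups $H$ on affine varieties $V$ for which $V/\!/H$ is
connected with finite fundamental group, the homotopy type of the stack $[V/H]$ determines that of the
affine quotient $V/\!/H$. Both are taken in the complex topology.
\end{cor}

\begin{proof}
Let $G\subseteq H$ be a maximal compact subgroup. The variety $V$ deformation retracts $G$-equivariantly
onto the Kempf--Ness set $N$, and $N/G\cong V/\!/H$ \cite{Schwarz}. Hence $V_{hH}\simeq N_{hG}$. The real
algebraic $G$-set $N$ is equivariantly homotopy equivalent to a finite $G$-CW complex \cite{ParkSuh}.
\end{proof}

\section{Counterexamples}\label{S:Examples}

\begin{ex}[Stacks which are not global quotients]\label{E:gerbe}
Let $E_k\to S^7$ be the principal $S^3$-bundle classified by $k\in\pi_6(S^3)\cong\bbZ/12$, normalized so
that $E_1=Sp(2)$. The closed $2$-connected manifolds $E_1$ and $E_5$ are not homotopy equivalent
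\cite{HR}. Let $\X_k$ be the circle gerbe on $E_k$ whose class generates $H^3(E_k;\bbZ)\cong\bbZ$. It is
the quotient stack of a proper Lie groupoid. Its coarse moduli space is $E_k$, and $B\X_k$ is the
$3$-connected cover of $E_k$. We show that $B\X_5\simeq B\X_1$.

Since $5\equiv1\pmod4$, the bundles $E_5$ and $E_1$ are equivalent over $S^7$ after localization at $2$.
Since $5\equiv-1\pmod 3$, there is an equivalence $E_5[\frac12]\to E_1[\frac12]$ covering a map of degree
$-1$. Compose the latter with inversion in the group $Sp(2)$. Both equivalences now induce the identity on
$\pi_7(E_k)\otimes\bbQ=\pi_7(S^7)\otimes\bbQ$. The $3$-connected covers are rationally $K(\bbQ,7)$, so on
these covers the two equivalences agree rationally. They glue to an equivalence $B\X_5\to B\X_1$.
\end{ex}

\begin{ex}[Infinite fundamental group]\label{E:infinite}
Let $F$ be the free group on $s,t,u$, and put $e=u-1\in\bbZ F$. Let $R$ be the quotient ring of $\bbZ F$
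defined by the relations
\[
    ts=s(t+2),\qquad te=e,\qquad ue=2e.
\]
This ring acts on $\bigoplus_{j\in\bbZ}\bbQ v_j$ by $sv_j=v_{j+1}$ and $tv_j=(2j+1)v_j$, with $e$ the
projection onto $\bbQ v_0$. So $e\neq0$ in $R$. The relations give
\[
    e=2u^{-1}e,\qquad e=(2j+1)s^{-j}t^{-1}s^je.
\]
Hence $Re$ is a divisible group, and there is an additive map $\bbQ\to R$ sending $1$ to $e$. On the other
hand, $R/ReR$ is the skew Laurent ring $\bigoplus_js^j\Lambda$, where
$\Lambda=\bbZ[t][(t+2j)^{-1}\mid j\in\bbZ]$. It has no nonzero divisible subgroup, since $\Lambda$ lies in
the discrete valuation ring $\bbZ[t]_{(2)}$.

Let $\pi=F\times F$ act on $R$ by left and right multiplication. This module is finitely presented: $\bbZ F$
is the permutation module on the cosets of the finitely generated diagonal subgroup, and we have imposed three
relations. Take a product of two finite graphs as a model of $B\pi$. By attaching finitely many $4$-cells to
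$B\pi\vee S^3$, we get a finite complex $Y$ with $\pi_1Y=\pi$, $\pi_2Y=0$ and $\pi_3Y=R$. The map
$\alpha\colon S^3\to Y$ representing $e$ extends over the rational sphere $K(\bbQ,3)$.

Let $G=S^1$ act by scalars on the one-point compactification $A$ of $\bbC^2$, so that $A/G=S^3$. Let $G$ act
trivially on $Y$. Define $M$ to be the mapping cone of $A\to A/G\xrightarrow{\alpha}Y$, and $M'$ to be the
mapping cone of the constant map. Both have the equivariant homotopy type of finite $G$-CW complexes. Their
Borel constructions are homotopy pushouts of diagrams
\[
    BG\longleftarrow A_{hG}\longrightarrow BG\times Y.
\]
In the first case the map $A_{hG}\to Y$ factors through $K(\bbQ,3)$. It is null-homotopic, because
$H^3(A_{hG};\bbQ)=0$. Hence $M_{hG}\simeq M'_{hG}$. But $\pi_3(M/G)=R/ReR$ and $\pi_3(M'/G)=R$, and these
groups are not isomorphic.
\end{ex}

\begin{ex}[Failure of naturality]\label{E:unnatural}
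Let $G=S^1$ act on the one-point compactification $A$ of $\bbC^2\oplus\bbR^2$, by scalars on $\bbC^2$. Then
$A/G=S^5$. Let $M=A\vee S^5$, with the trivial action on the second summand, so that $X=S^5\vee S^5$.

The Thom space $T=A_{hG}/BG$ is $5$-connected, and the orbit map induces a map $\kappa\colon T\to S^5$. Choose
$\lambda\in\hat\bbZ\setminus\bbZ$, and regard it as a map $S^5\to\hat S^5$. The homotopy fibre of
$S^5\to\hat S^5$ is $K(\hat\bbZ/\bbZ,4)$, so $\lambda\kappa$ lifts to a map $\kappa_\lambda\colon T\to S^5$.

Define a self-map $\varphi$ of $M_{hG}$ over $BG$ as follows. On $BG\times S^5$ it is the identity. On $A_{hG}$
it is the fibrewise pinch map along a real coordinate, followed by $\id\vee\kappa_\lambda$. It is a homology
isomorphism on the fibre $S^6\vee S^5$, hence an equivalence. As a map to $\hat X$, the composite $q\varphi$ is
homotopic to $gq$, where $g\colon X\to\hat X$ acts on $\pi_5$ by
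\[
   \iota_1\mapsto\iota_1+\lambda\iota_2,\qquad\iota_2\mapsto\iota_2 .
\]
By Lemmas \ref{L:Dwyer} and \ref{L:descent}, $[X,\hat X]\to[M_{hG},\hat X]$ is bijective. Since
$\lambda\notin\bbZ$, there is no map $f\colon X\to X$ with $fq\simeq q\varphi$. Here the comparison
$\bH^5(X;\bbZ)$ is unipotent but not integral.
\end{ex}

\section{Relation with earlier work}\label{S:Earlier}

The formulas of Armstrong \cite{Armstrong} and Noohi \cite{Noohi} take the inertia groups as part of the input,
and they allow continuous actions much wilder than ours. We use Noohi's formula for $\pi_1$ in Theorem
\ref{T:null}. We make no claim about actions without the equivariant CW or ANR hypotheses.

When $M$ is contractible, Theorem \ref{T:main} with $M'$ a point says that $M/G$ is contractible. This is the
case of finite complexes of the Conner conjecture, proved by Oliver \cite{Oliver}. There the equivalence of
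Borel constructions comes from an equivariant map, so that a map of orbit spaces is available from the start.
Example \ref{E:unnatural} shows that this is not so in general.

Theorem \ref{T:null} rests on known methods. Its model is Flores's description \cite{Flores} of the classifying
space for proper bundles of a discrete group as a nullification. The nullifications of classifying spaces of
compact Lie groups were studied by Dwyer \cite{Dwyer} and by Castellana and Flores \cite{CF}. The idea of
recovering the completion of a finite complex by nullification is due to Neisendorfer \cite{Neisendorfer}.
McGibbon and M{\o}ller \cite{MM} studied how much integral information is lost in passing to a connected cover,
and Example \ref{E:gerbe} restates that phenomenon in the language of stacks. Dwyer and Wilkerson \cite{DW}
showed how to recover the mod $p$ cohomology of fixed sets from equivariant cohomology. What Theorem
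\ref{T:main} adds to this circle of results is an integral conclusion in the presence of stabilizers of positive
dimension.

Several ingredients of its proof also have precedents. The category $\OO$ is a toral version of Quillen's
category \cite{Quillen}, topologized like the orbit category of Gepner and Henriques \cite{GH}, and Lemma
\ref{L:localization}.$\mathbf{iii}$ is a rational counterpart of Quillen's results. The proof of Lemma
\ref{L:localization}.$\mathbf{ii}$ is the argument of Broto and Henn \cite{BH} for Duflot's theorem. Section
\ref{S:Approximation} follows the arithmetic approach to homotopy equivalences of Sullivan \cite{Sullivan} and
Wilkerson \cite{Wilkerson}; unipotent groups of self-equivalences are studied in \cite{DrZ}. For simply connected
spaces, that approach and Theorem \ref{T:null} alone determine $M/G$ only up to finitely many possibilities.
The ambiguity is removed by Steps 1 and 3 of the proof of Theorem \ref{T:main}. These use Chern classes and the
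localization theorem, and so depend on the stacks being global quotients.

\begin{thebibliography}{99}

\bibitem{Antonyan} S.~A. Antonyan, \emph{Extension properties of orbit spaces for proper actions revisited},
arXiv:2309.13491.

\bibitem{Armstrong} M.~A. Armstrong, \emph{Calculating the fundamental group of an orbit space}, Proc. Amer.
Math. Soc. \textbf{84} (1982).

\bibitem{BE} R.~Bieri and B.~Eckmann, \emph{Finiteness properties of duality groups}, Comment. Math. Helv.
\textbf{49} (1974).

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes
in Math. 304, Springer, 1972.

\bibitem{BH} C.~Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and
cohomology of classifying spaces}, Quart. J. Math. \textbf{44} (1993).

\bibitem{Carlsson} G.~Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture}, Invent. Math.
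\textbf{103} (1991).

\bibitem{CF} N.~Castellana and R.~Flores, \emph{Homotopy idempotent functors on classifying spaces}, Trans. Amer.
Math. Soc. \textbf{367} (2015).

\bibitem{DrZ} E.~Dror and A.~Zabrodsky, \emph{Unipotency and nilpotency in homotopy equivalences}, Topology
\textbf{18} (1979).

\bibitem{Farjoun} E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes
in Math. 1622, Springer, 1996.

\bibitem{DI} D.~Dugger and D.~Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z.
\textbf{246} (2004).

\bibitem{Dwyer} W.~G. Dwyer, \emph{The centralizer decomposition of $BG$}, Algebraic topology: new trends in
localization and periodicity, Progr. Math. 136, Birkh\"auser, 1996.

\bibitem{DW} W.~G. Dwyer and C.~W. Wilkerson, \emph{Smith theory revisited}, Ann. of Math. \textbf{127} (1988).

\bibitem{DwZ} W.~G. Dwyer and A.~Zabrodsky, \emph{Maps between classifying spaces}, Algebraic topology,
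Barcelona 1986, Lecture Notes in Math. 1298, Springer, 1987.

\bibitem{Flores} R.~J. Flores, \emph{Nullification functors and the homotopy type of the classifying space for
proper bundles}, Algebr. Geom. Topol. \textbf{5} (2005).

\bibitem{GH} D.~Gepner and A.~Henriques, \emph{Homotopy theory of orbispaces}, arXiv:math/0701916.

\bibitem{HR} P.~Hilton and J.~Roitberg, \emph{On principal $S^3$-bundles over spheres}, Ann. of Math.
\textbf{90} (1969).

\bibitem{Illman} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups},
Math. Ann. \textbf{262} (1983).

\bibitem{JM} S.~Jackowski and J.~McClure, \emph{Homotopy decomposition of classifying spaces via elementary
abelian subgroups}, Topology \textbf{31} (1992).

\bibitem{JMO} S.~Jackowski, J.~McClure and B.~Oliver, \emph{Homotopy classification of self-maps of $BG$ via
$G$-actions}, Ann. of Math. \textbf{135} (1992).

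\bibitem{Lannes} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un
$p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992).

\bibitem{MM} C.~A. McGibbon and J.~M. M{\o}ller, \emph{Connected covers and Neisendorfer's localization
theorem}, Fund. Math. \textbf{152} (1997).

\bibitem{Miller} H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math.
\textbf{120} (1984); correction, \textbf{121} (1985).

\bibitem{Murayama} M.~Murayama, \emph{On $G$-ANR's and their $G$-homotopy types}, Osaka J. Math. \textbf{20}
(1983).

\bibitem{Neisendorfer} J.~Neisendorfer, \emph{Localization and connected covers of finite complexes}, The
\v{C}ech centennial, Contemp. Math. 181, Amer. Math. Soc., 1995.

\bibitem{Noohi} B.~Noohi, \emph{Fundamental groups of topological stacks with slice property},
arXiv:0710.2615; Algebr. Geom. Topol. \textbf{8} (2008).

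\bibitem{Noohi2} B.~Noohi, \emph{Homotopy types of topological stacks}, Adv. Math. \textbf{230} (2012).

\bibitem{Notbohm} D.~Notbohm, \emph{Maps between classifying spaces}, Math. Z. \textbf{207} (1991).

\bibitem{Oliver} R.~Oliver, \emph{A proof of the Conner conjecture}, Ann. of Math. \textbf{103} (1976).

\bibitem{ParkSuh} D.~H. Park and D.~Y. Suh, \emph{Linear embeddings of semialgebraic $G$-spaces}, Math. Z.
\textbf{242} (2002).

\bibitem{PPT} M.~Pflaum, H.~Posthuma and X.~Tang, \emph{Geometry of orbit spaces of proper Lie groupoids},
J. Reine Angew. Math. \textbf{694} (2014).

\bibitem{Quillen} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring, I and II}, Ann. of Math.
\textbf{94} (1971).

\bibitem{Schwarz} G.~W. Schwarz, \emph{The topology of algebraic quotients}, Topological methods in algebraic
transformation groups, Progr. Math. 80, Birkh\"auser, 1989.

\bibitem{Sullivan} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47}
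(1977).

\bibitem{Wilkerson} C.~W. Wilkerson, \emph{Applications of minimal simplicial groups}, Topology \textbf{15}
(1976).

\end{thebibliography}

\end{document}
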